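\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fg}{\mathfrak{g}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{Main}{Theorem}
\renewcommand{\theMain}{\Alph{Main}}
\theoremstyle{definition}
\newtheorem{cons}[thm]{Construction}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
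\newtheorem{note}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{Counterexamples to the Harder--Borel Conjecture\\ in Infinite Volume}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We disprove the Harder--Borel conjecture in Gaillard's form for general discrete groups, and we show that it stays false in real rank two when the growth condition is removed. We also compute the cohomology of automorphic forms on every free abelian cover of a compact locally symmetric space.
\end{abstract}

\section{Introduction}
\subsection{Background and aims}
The cohomology of a compact locally symmetric space is computed by harmonic forms. On a noncompact one, automorphic forms are the expected substitute. Let $G$ be a connected semisimple Lie group with finite center and without compact factors, $K$ be a maximal compact subgroup, and $\Gamma$ be a torsion-free discrete subgroup. Put $X=\Gamma\backslash G/K$. The center $Z(\fg)$ of the enveloping algebra acts on the de Rham complex of $G/K$, and hence on the de Rham complex $\Omega^\bullet(X)$.

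\begin{note}
Let $J\subset Z(\fg)$ be the annihilator of the trivial representation, and $\Omega^\bullet_J(X)$ be the complex of forms killed by a power of $J$. Fix $o\in G/K$. A form has \emph{moderate growth} if the pointwise norm of its lift to $G/K$ is $O(e^{N d(o,x)})$ for some $N$. The elements of $\Omega_J^\bullet(X)$ of moderate growth make up the complex $\cA^\bullet(X)$ of \emph{automorphic forms}.
\end{note}

For congruence subgroups, J.~Franke proved that
\begin{equation}\label{HB}
\cA^\bullet(X)\hookrightarrow\Omega^\bullet(X)
\end{equation}
is a quasi-isomorphism (\cite{Franke} Theorem 18). This solved a problem which arose in the work of G.~Harder and A.~Borel (see \cite{Borel}). P.-Y.~Gaillard conjectured that the same holds for all discrete subgroups, both for $\cA^\bullet(X)$ and for its subcomplex of coclosed harmonic forms. He named this the \emph{Harder--Borel conjecture}. We follow the account of it given by M.~Olbrich (\cite{Olbrich} 1.3, 7.3), who proved it for convex cocompact real hyperbolic manifolds.

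There is further evidence if growth is ignored. On any Riemannian manifold, the coclosed harmonic forms compute the de Rham cohomology, and so do the forms killed by a power of the Laplacian (\cite{Gaillard}, \cite{Olbrich} Section 2). It follows that
\begin{equation}\label{HBJ}
\Omega_J^\bullet(X)\hookrightarrow\Omega^\bullet(X)
\end{equation}
is a quasi-isomorphism for every $\Gamma$ when $G$ has real rank one (Remark \ref{rankone}).

We consider three questions:
\begin{enumerate}
\item[(A)] Does the conjecture hold, at least for groups with a finite classifying space?
\item[(B)] What does $\cA^\bullet(X)$ compute on infinite covers of compact spaces?
\item[(C)] Is growth the only obstruction? That is, is \eqref{HBJ} always a quasi-isomorphism?
\end{enumerate}
Our aim is to answer (A) and (C) in the negative, and to answer (B) for free abelian covers.

\subsection{Main Results}
A \emph{punctured-torus group} is a discrete subgroup of $\PSL_2(\bC)$ which is free on two generators with parabolic commutator. It has two end invariants, and it is geometrically infinite exactly when at least one of them is an irrational real number (\cite{Minsky}).

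\begin{Main}[Theorem \ref{thmA}]\label{A}
Let $\Gamma$ be a punctured-torus group with $k$ irrational end invariants. The classes in $H^1(X)\cong\bC^2$ which contain a form of moderate growth make up a subspace of dimension at most $2-k$. In particular, the Harder--Borel conjecture fails for every geometrically infinite punctured-torus group.
\end{Main}

The simplest case is the commutator subgroup of the figure-eight knot group. There the argument takes a few lines (Example \ref{eight}). Covers of compact spaces behave differently:

\begin{Main}[Theorem \ref{thmB}]\label{B}
Let $\Lambda\subset G$ be a torsion-free cocompact lattice, and $\Gamma\subset\Lambda$ be a normal subgroup with $\Lambda/\Gamma\cong\bZ^d$. Write $t^m$ $(m\in\bZ^d)$ for the deck transformations of $X$, and let $p\geq0$.
\begin{enumerate}
\item[(1)] The map $H^p(\cA^\bullet(X))\to H^p(X)$ is injective.
\item[(2)] Its image consists of the classes $c$ such that $m\mapsto\int_{t^mC}c$ grows at most exponentially for every $p$-cycle $C$.
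\item[(3)] It is bijective if and only if $\dim H^p(X)<\infty$.
\end{enumerate}
\end{Main}

\begin{ex}
If $\Gamma$ is the fiber group of a \emph{closed} hyperbolic $3$-manifold fibered over the circle, then \eqref{HB} is a quasi-isomorphism.
\end{ex}

The failures in Theorems \ref{A} and \ref{B} come from periods which grow too fast. One could hope to repair the conjecture by passing from \eqref{HB} to \eqref{HBJ}. Our last result rules this out in the smallest possible rank.

\begin{Main}[Proposition \ref{group}, Theorem \ref{thmC}]\label{C}
For every $n\geq2$, there is a torsion-free discrete subgroup $\Gamma\subset\PSL_2(\bR)^n$ with the following properties:
\begin{enumerate}
\item[(1)] It is Zariski dense and of type $F_{n-1}$, hence finitely generated. It is normal in a cocompact lattice, with quotient $\bZ$.
\item[(2)] The kernel of $H^n(\Omega_J^\bullet(X))\to H^n(X)$ has uncountable dimension. More precisely, there are exact $n$-forms killed by $J$ which span a subspace of uncountable dimension in this kernel.
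\end{enumerate}
\end{Main}

Since $\Omega_J^\bullet(X)$ is a direct summand of the complex of all $Z(\fg)$-finite forms, we obtain exact forms killed by $J$ which have no $Z(\fg)$-finite primitive of any growth. We do not decide whether \eqref{HBJ} is always surjective on cohomology, and we do not treat geometrically finite groups.

Theorem \ref{A} combines Minsky's pivot theorem \cite{Minsky} with trace identities that go back to Fricke and J{\o}rgensen. For Theorem \ref{B}, we follow Franke's strategy of showing that the higher derived functors of $J$-torsion vanish. We get this from Noetherian finiteness on the character torus, and we compute the cohomology by flat base change from Laurent polynomials to holomorphic functions. The use of analytic sheaves on this torus is standard in Floquet theory (\cite{Kuchment}).

For Theorem \ref{C}, we construct two periodic hyperbolic surfaces whose harmonic functions have Floquet multipliers which are extremely close without being equal. Small divisors of this kind are known to produce non-Hausdorff Dolbeault cohomology on toroidal groups (\cite{Vogt}, \cite{Kazama}). The new point is to make them visible in the de Rham complex. We do so with a holomorphic family of closed and coclosed $1$-forms which become exact at the Floquet multipliers.

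\subsection{Notations}
Forms, homology and cohomology have complex coefficients. The continuous dual of a Fr\'echet space $E$ is denoted by $E'$. We write $\Delta$ for the Hodge Laplacian. Two standard facts will be used (\cite{BW} Chapters I and II): the Casimir element acts on $\Omega^\bullet(X)$ as a nonzero multiple of $\Delta$ (Kuga's lemma), and $J$ acts by zero on $H^\bullet(X)$ (Wigner's lemma).

\section{Punctured-Torus Groups}
\subsection{Generalities on periods}
In this section $G=\PSL_2(\bC)$, and we identify $H^1(X)$ with $\Hom(\Gamma,\bC)$. Let $\|\gamma\|$ be the Hilbert--Schmidt norm of a lift of $\gamma$ to $\SL_2(\bC)$.

\begin{lem}\label{period}
If $c\in\Hom(\Gamma,\bC)$ is represented by a closed form of moderate growth, then $c(\gamma)=O(\|\gamma\|^N)$ for some $N$.
\end{lem}
\begin{proof}
Integrate the form along the geodesic from $o$ to $\gamma o$. For the standard base point of hyperbolic space, we have $2\cosh d(o,\gamma o)=\|\gamma\|^2$.
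\end{proof}

\begin{ex}\label{eight}
The figure-eight knot group is a lattice in $G$ whose commutator subgroup $\Gamma$ is free of rank two. A meridian $\mu$ is parabolic, so $\|\mu^m\gamma\mu^{-m}\|=O(m^2)$ for each $\gamma\in\Gamma$. It acts on $H_1(\Gamma)$ with eigenvalues $(3\pm\sqrt5)/2$. Hence for $c\neq0$, there is $\gamma$ such that $c(\mu^m\gamma\mu^{-m})$ grows exponentially as $m\to+\infty$ or as $m\to-\infty$. By Lemma \ref{period}, the map $H^1(\cA^\bullet(X))\to H^1(X)=\bC^2$ is zero.
\end{ex}

\subsection{Degenerate ends}
Let $\Gamma$ be a punctured-torus group. We lift it to $\SL_2(\bC)$. Choose free generators $g_{-1},g_{-2}$, and give them the classes $(1,0),(0,1)$ in $H_1(\Gamma,\bZ)=\bZ^2$. A member of a generating pair with class $(p,q)$ represents the simple closed curve of slope $p/q$. End invariants are measured in this slope coordinate.

We need two facts from \cite{Minsky}. First, two irrational end invariants of $\Gamma$ are distinct. Second, if $\nu$ is an irrational end invariant, then the curves whose slopes are the continued fraction convergents of $\nu$ have bounded translation lengths. Indeed, all but finitely many of these curves are pivots, and the lengths of pivots are bounded by the pivot theorem (loc.\ cit.\ Theorem 4.1).

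\begin{thm}\label{thmA}
Let $\nu$ be an irrational end invariant of $\Gamma$. If $c\in H^1(X)$ contains a form of moderate growth, then
\[c(g_{-1})\nu+c(g_{-2})=0.\]
In particular, $c=0$ if both end invariants are irrational.
\end{thm}

The commutator $[g_{-1},g_{-2}]$ has trace $-2$, since trace $2$ would make $\Gamma$ solvable. Here $[g,h]=ghg^{-1}h^{-1}$. After a conjugation, we may assume that it equals
\[\delta=-\begin{pmatrix}1&2\\0&1\end{pmatrix}.\]
Denote the entries of a matrix $g$ by $a_g,b_g,c_g,d_g$.

\begin{lem}\label{trace}
Let $g,h\in\Gamma$ satisfy $[g,h]=\delta^{\pm1}$ and $|\tr g|,|\tr h|\leq L$. Then $|c_g|=|\tr g|\geq1/2$, and $|a_g/c_g-a_h/c_h|$ is bounded in terms of $L$.
\end{lem}
\begin{proof}
We have $\tr g=\tr(g^{-1}[g,h])=-\tr g\pm2c_g$, so $|c_g|=|\tr g|$. This number is nonzero because $\Gamma$ is torsion-free. Since $\Gamma$ is discrete and contains $\delta$, Shimizu's lemma gives $|c_g|\geq1/2$. The same applies to $h$ and $gh$, because $[h,g]=[g,h]^{-1}$ and $[gh,h]=[g,h]$. Fricke's identity
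\[(\tr g)^2+(\tr h)^2+(\tr gh)^2=\tr g\,\tr h\,\tr gh\]
bounds $|c_{gh}|=|\tr gh|$ in terms of $L$. The assertion now follows from
\[\frac{a_h}{c_h}-\frac{a_g}{c_g}=\frac{c_{gh}}{c_gc_h}-\frac{\tr g}{c_g}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Write $\nu=[n_0;n_1,n_2,\dots]$, with convergents $p_j/q_j$. Define $g_j=g_{j-2}g_{j-1}^{n_j}$ for $j\geq0$. Then $(g_j,g_{j-1})$ is a generating pair, and $g_j$ has class $(p_j,q_j)$. Hence the traces of the $g_j$ are bounded. Moreover $[g_j,g_{j-1}]=[g_{j-2},g_{j-1}]$, so all these commutators equal $\delta^{\pm1}$.

By Lemma \ref{trace}, $|c_{g_j}|$ is bounded above and away from zero, and $a_{g_j}=O(j)$. The trace and the determinant then give $d_{g_j}=O(j)$ and $b_{g_j}=O(j^2)$. Thus $c(g_j)$ grows at most polynomially in $j$ (Lemma \ref{period}). But
\[c(g_j)=q_j\bigl(c(g_{-1})\nu+c(g_{-2})\bigr)+O(1),\]
and $q_j\geq2^{(j-1)/2}$. The coefficient of $q_j$ therefore vanishes.
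\end{proof}

\section{Abelian Covers}
\subsection{The main statement}
Let $\Gamma\subset\Lambda$ be as in Theorem \ref{B}, and put $M=\Lambda\backslash G/K$.

\begin{note}
Set $R=\bC[\bZ^d]$ and $T=(\bC^\times)^d$. Let $U$ be the $R$-module of functions $\bZ^d\to\bC$ of at most exponential growth. Laurent expansion identifies $U$ with $\cO(T)'$. It is a submodule of the module $\Hom_\bC(R,\bC)$ of all functions.
\end{note}

\begin{thm}\label{thmB}
The map $H^p(\cA^\bullet(X))\to H^p(X)=\Hom_R(H_p(X),\Hom_\bC(R,\bC))$ is an isomorphism onto $\Hom_R(H_p(X),U)$. It is surjective onto $H^p(X)$ if and only if $\dim H^p(X)<\infty$.
\end{thm}

\subsection{Proof of the theorem}
\begin{lem}\label{dual}
Let $\cF_\bullet$ be a complex of locally free sheaves of finite rank on a Stein manifold $W$, with homology sheaves $\cH_i$. There is a natural isomorphism $H^i(\cF_\bullet(W)')\cong\cH_i(W)'$.
\end{lem}
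\begin{proof}
By Cartan's Theorem B, $H_i(\cF_\bullet(W))=\cH_i(W)$, and the image of each differential is the space of sections of a coherent subsheaf. Such a space is closed. Now apply the open mapping and Hahn--Banach theorems.
\end{proof}

\begin{lem}\label{inj}
The $R$-module $U$ is injective.
\end{lem}
\begin{proof}
Since $R$ is Noetherian, a finitely generated module $N$ has a resolution $F_\bullet$ by free modules of finite rank. The stalks of $\cO_T$ are flat over $R$, so $F_\bullet\otimes_R\cO_T$ is exact in positive degrees. We have $\Hom_R(F_\bullet,U)=(F_\bullet\otimes_R\cO(T))'$. Lemma \ref{dual} gives $\Ext^1_R(N,U)=0$, and Baer's criterion applies.
\end{proof}

\begin{cons}
Let $\cS^p$ be the Fr\'echet space of smooth $p$-forms on $X$ which decay faster than every exponential, together with all their covariant derivatives. Put $V^p=(\cS^{\dim X-p})'$. Then $V^\bullet$ is a $Z(\fg)$-stable complex of currents on $X$.

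Over a small ball of $M$, a current on $X$ is a family $(\omega_m)_{m\in\bZ^d}$ of currents on the ball. It belongs to $V^\bullet$ if and only if, locally on $M$, some fixed Sobolev norm of $\omega_m$ grows at most exponentially in $m$.
\end{cons}

\begin{lem}\label{HV}
The map $H^p(V^\bullet)\to H^p(X)$ is an isomorphism onto $\Hom_R(H_p(X),U)$. In particular, $J$ acts by zero on $H^p(V^\bullet)$.
\end{lem}
\begin{proof}
The local condition above defines a complex of fine sheaves on $M$ with global sections $V^\bullet$. The Poincar\'e lemma for currents is given by continuous linear operators from a ball to a smaller ball. Applying the same operators to all $\omega_m$, we see that this complex resolves the local system $U$. Likewise, arbitrary families resolve the local system $\Hom_\bC(R,\bC)$. Our map is therefore induced by
\[\Hom_R(C_\bullet(X),U)\subset\Hom_R(C_\bullet(X),\Hom_\bC(R,\bC)),\]
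where $C_\bullet(X)$ is the chain complex of a triangulation lifted from $M$. Both coefficient modules are injective (Lemma \ref{inj}), which gives the first assertion. The second follows from Wigner's lemma.
\end{proof}

Fix generators $x_1,\dots,x_r$ of $J$. The local cohomology $H^i_J(L)$ of a $Z(\fg)$-module $L$ is the cohomology of the complex of localizations
\begin{equation}\label{cech}
L\to\bigoplus_iL_{x_i}\to\cdots\to L_{x_1\cdots x_r}.
\end{equation}
It is also the colimit over $n$ of the Koszul cohomology of $(x_1^n,\dots,x_r^n)$ on $L$. We say that $L$ is \emph{$J$-acyclic} if $H^i_J(L)=0$ for $i>0$.

Recall the following consequence of the Artin--Rees lemma (\cite{LC} Section 2). Let $y_1,\dots,y_r$ be elements of a commutative Noetherian ring, $N$ be a finitely generated module, and $i,n>0$. Then the transition map of Koszul homology
\begin{equation}\label{prozero}
H_i(y_1^{n'},\dots,y_r^{n'};N)\to H_i(y_1^n,\dots,y_r^n;N)
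\end{equation}
is zero for all large $n'$.

\begin{prop}\label{acyclic}
Each $V^p$ is $J$-acyclic.
\end{prop}
\begin{proof}
All forms in this proof have degree $\dim X-p$. For $z\in T$, let $E_z$ be the space of smooth forms on $X$ with $(t^m)^*\omega=z^m\omega$ for all $m$. Let $\cE$ be the sheaf on $T$ of holomorphic families $z\mapsto\omega_z\in E_z$. By Laurent expansion and the Cauchy estimates, the Floquet transform
\[\omega\mapsto\sum_mz^{-m}(t^m)^*\omega\]
is a $Z(\fg)$-linear isomorphism of Fr\'echet spaces $\cS^{\dim X-p}\cong\cE(T)$. Thus $V^p=\cE(T)'$. The element $x_i$ acts as the transpose of $y_i$, where $y_i\in J$ is the image of $x_i$ under the antipode.

We first work near a point $z_0\in T$. Choose a smooth map $\rho:X\to\bR^d$ with $\rho\circ t^m=\rho+m$. Multiplication by a branch of $z^{-\rho}$ identifies $E_z$ with the space of forms on $M$. It turns $\Delta$ into a holomorphic family of operators $\Delta_z$ on $M$ with the principal symbol of the Laplacian. These have compact resolvents. Take a circle around $0$ which avoids the spectrum of $\Delta_{z_0}$. Its Riesz projector has finite rank, commutes with $Z(\fg)$, and is holomorphic on a neighborhood $W_0$ of $z_0$. We obtain a $Z(\fg)$-stable decomposition
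\[\cE|_{W_0}=\cF\oplus\cE_\infty,\]
where $\cF$ is locally free of finite rank and $\Delta$ is invertible on $\cE_\infty$.

Let $W$ be a relatively compact Stein open subset of $W_0$. We claim that $\cE(W)'$ is $J$-acyclic. The Casimir element lies in $J$ and is invertible on $\cE_\infty(W)'$, so this summand has no local cohomology. Let $\cH_{i,n}$ be the $i$th Koszul homology sheaf of $(y_1^n,\dots,y_r^n)$ on $\cF$. It is coherent. Each stalk $\cF_z$ is finitely generated over the Noetherian ring $\cO_{T,z}[y_1,\dots,y_r]$. By \eqref{prozero} and the compactness of $\overline W$, the map $\cH_{i,n'}\to\cH_{i,n}$ vanishes on $W$ for $i>0$ and large $n'$. Lemma \ref{dual} gives
\[H^i_J(\cF(W)')=\varinjlim_n\cH_{i,n}(W)'=0\qquad(i>0),\]
which proves the claim.

Now cover $T$ by countably many open balls $W_a$, each relatively compact in some $W_0$. The augmented \v{C}ech complex of $\cO_T$ for this cover is an exact complex of nuclear Fr\'echet spaces. It stays exact after the completed tensor product with any Fr\'echet space $E$. The sheaf $\cE$ is a direct summand of such a sheaf $\cO_T\widehat\otimes E$. To see this, take $\kappa\in C_c^\infty(X)$ whose translates sum to $1$, and let $E$ be the space of forms supported in the support of $\kappa$. Then $\omega_z\mapsto\kappa\omega_z$ is split by the Floquet transform. Hence the augmented \v{C}ech complex of $\cE$ is exact. Its dual is a resolution
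\[\cdots\to\bigoplus_{a<b}\cE(W_a\cap W_b)'\to\bigoplus_a\cE(W_a)'\to V^p\to0\]
by $J$-acyclic modules. Since $H^i_J=0$ for $i>r$, dimension shifting shows that $V^p$ is $J$-acyclic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
An element of $H^0_J(V^p)$ is killed by a power of $\Delta$, so it is smooth. Interior elliptic estimates on balls of $M$, applied to all $\omega_m$, show that it has moderate growth. Thus $H^0_J(V^\bullet)=\cA^\bullet(X)$. By Proposition \ref{acyclic} and \eqref{cech}, we have an exact sequence of complexes
\[0\to\cA^\bullet(X)\to V^\bullet\to\bigoplus_iV^\bullet_{x_i}\to\cdots\to V^\bullet_{x_1\cdots x_r}\to0.\]
Localization is exact and $J$ kills the cohomology of $V^\bullet$, so the localized complexes have no cohomology. Hence $\cA^\bullet(X)\to V^\bullet$ is a quasi-isomorphism. The first assertion now follows from Lemma \ref{HV}.

If $H_p(X)$ is finite dimensional, its matrix coefficients grow at most exponentially, and our map is surjective. Suppose that it is infinite dimensional. Since it is finitely generated over $R$, some class $C$ has infinitely many linearly independent translates $t^{m_j}C$. A linear form with values $e^{|m_j|^2}$ on them lies outside the image.
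\end{proof}

\section{The Variant without Growth Conditions}
\subsection{The main statements}
We begin with the reason to look at higher rank.

\begin{rem}\label{rankone}
Suppose that $G$ has real rank one, with Cartan decomposition $\fg=\mathfrak k\oplus\mathfrak p$. The symbols of invariant differential operators on forms make up a finitely generated module over $S(\mathfrak p)^K$, and this ring is generated by the symbol of $\Delta$. So the image of $Z(\fg)$ is finite over $\bC[\Delta]$. The complex of forms killed by a power of $\Delta$ is therefore the direct sum of its generalized $Z(\fg)$-eigenspaces. It computes $H^\bullet(X)$ (\cite{Olbrich} Section 2). By Wigner's lemma, only the summand $\Omega_J^\bullet(X)$ contributes. Thus \eqref{HBJ} is a quasi-isomorphism.
\end{rem}

\begin{cons}\label{surface}
Let $\cP=(0,1)\times(0,\pi)$. For $\tau=(q,a)\in\cP$, define functions on $\bC^\times$ by
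\[\theta(w)=\theta_q(w)=\prod_{k\geq0}(1-q^kw)(1-q^{k+1}w^{-1}),\qquad F(w)=\theta(e^{ia}w)\theta(e^{-ia}w).\]
They satisfy $\theta(qw)=-w^{-1}\theta(w)$ and $F(qw)=w^{-2}F(w)$. The zeros $q^ke^{\pm ia}$ $(k\in\bZ)$ of $F$ are simple, so
\[Y=Y_\tau=\{(w,y)\in\bC^\times\times\bC:y^2=F(w)\}\]
is a connected Riemann surface. It carries three commuting transformations
\[t(w,y)=(qw,-y/w),\qquad\iota(w,y)=(w,-y),\qquad\sigma(w,y)=(\bar w,\bar y).\]
The quotient $S=Y/\langle t\rangle$ is a double cover of $\bC^\times/q^\bZ$ branched at two points, so it is a closed surface of genus two. Give $S$ and $Y$ their hyperbolic metrics. Then $t$, $\iota$ and $\sigma$ are isometries.
\end{cons}

\begin{cons}\label{space}
Let $n\geq2$ and $\tau_1,\dots,\tau_n\in\cP$. We mark objects attached to $\tau_i$ with the index $i$. The cover $Y_i\to S_i$ defines a surjection $\phi_i:\pi_1(S_i)\to\bZ$. Set
\[\Gamma=\ker\Bigl(\sum_i\phi_i:\prod_i\pi_1(S_i)\to\bZ\Bigr)\subset\PSL_2(\bR)^n.\]
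A form on $X$ is the same as a form $\omega$ on $Y_1\times\cdots\times Y_n$ with $t_1^*\omega=\cdots=t_n^*\omega$. The ideal $J$ is generated by the Casimir elements of the factors. They act as nonzero multiples of the Hodge Laplacians $\Delta_1,\dots,\Delta_n$ in the separate variables.
\end{cons}

\begin{prop}\label{group}
The group $\Gamma$ is Zariski dense and of type $F_{n-1}$.
\end{prop}
\begin{proof}
By the Borel density theorem, the Zariski closure of $\Gamma$ is normal. It meets every simple factor nontrivially, so it is the whole group.

The second assertion is proved by the usual Morse theoretic argument for groups of Stallings--Bieri type. The class $\phi_i$ is dual to a nonseparating simple closed curve. Cutting along it gives a connected cobordism. Hence $\phi_i$ is represented by a Morse function $S_i\to\bR/\bZ$ whose critical points all have index one. The sum of these functions lifts to a proper Morse function $X\to\bR$ whose critical points have index and coindex $n$. Up to homotopy, the aspherical manifold $X$ is thus obtained from a compact level set by attaching $n$-cells.
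\end{proof}

\begin{thm}\label{thmC}
Fix any $\tau_i\in\cP$ for $i\neq2$. For all $\tau_2$ in a dense $G_\delta$ subset of $\cP$, the exact $n$-forms on $X$ killed by $J$ span a subspace of uncountable dimension in $H^n(\Omega_J^\bullet(X))$.
\end{thm}

\subsection{Floquet multipliers}
Here we study a single surface $Y=Y_\tau$.

\begin{defn}
A form $\omega$ on $Y$ is \emph{odd} if $\iota^*\omega=\sigma^*\omega=-\omega$. The pullbacks are complex linear.
\end{defn}

Odd functions vanish at the ramification points of $w$, so $d$ is injective on them. By averaging, an exact odd $1$-form has a unique odd primitive. Any polynomial in $\Delta$ and $t^*$ which kills the form also kills this primitive.

\begin{cons}\label{forms}
The form $\varpi=dw/(wy)$ is holomorphic and nowhere zero on $Y$, and $t^*\varpi=-w\varpi$. For $z\in\bC^\times$, put
\[\alpha_z=\theta(w/z)\varpi,\qquad\eta_z=\alpha_z-\sigma^*\alpha_z.\]
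Both forms are closed and coclosed, and $t^*$ multiplies them by $z$. The form $\eta_z$ is odd.

On the unit circle, we have $\theta(e^{i\varphi})=(1-e^{i\varphi})g(\varphi)$, where $g(\varphi)=\prod_{k\geq1}|1-q^ke^{i\varphi}|^2$ is smooth, even and positive. For $|\varphi|\leq a$, we get $F(e^{i\varphi})=e^{i\varphi}r(\varphi)^2$ with
\[r(\varphi)=\bigl(2(\cos\varphi-\cos a)g(\varphi+a)g(\varphi-a)\bigr)^{1/2}.\]
The integral of $\alpha_z$ along the path $A:\varphi\mapsto(e^{i\varphi},e^{i\varphi/2}r(\varphi))$, $|\varphi|\leq a$, is $iP(z)$, where
\[P(z)=P(z;\tau)=\int_{-a}^a\theta(e^{i\varphi}/z)e^{-i\varphi/2}\frac{d\varphi}{r(\varphi)}.\]
The function $P$ is continuous on $\bC^\times\times\cP$ and holomorphic in $z$. The substitution $\varphi\mapsto-\varphi$ shows that it is real for real $z$.
\end{cons}

\begin{lem}\label{exact}
Let $z\in\bC^\times\setminus\{\pm1\}$.
\begin{enumerate}
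\item[(1)] If $P(z)=0$, then $\eta_z=du$ for a nonzero odd harmonic function $u$ with $t^*u=zu$.
\item[(2)] If $P(z)\neq0$, then every odd function killed by a power of $\Delta$ and by a power of $t^*-z$ is zero.
\item[(3)] The form $\alpha_z$ is not exact.
\item[(4)] There is a continuous linear functional $\lambda$ on $\Omega^1(Y)$, independent of $z$, such that $\lambda(\eta_z)=1$.
\end{enumerate}
\end{lem}
\begin{proof}
To prove (1), cut $\bC^\times$ into cells along the real axis and the circles $|w|=q^k$, with vertices $\pm q^k$ and $q^ke^{\pm ia}$. This lifts to a cell decomposition of $Y$. Since $F>0$ on the real axis, $\sigma$ fixes the edges above it pointwise. Hence $\eta_z$ restricts to zero on these edges.

Every other edge is, up to orientation, a translate under $\langle t,\iota,\sigma\rangle$ of one of two edges. The first is the half $0\leq\varphi\leq a$ of $A$. The second is a lift of the arc from $e^{ia}$ to $-1$. Let $p$ and $p'$ be the integrals of $\eta_z$ over them. Since $\sigma$ reverses $A$, we have $2p=\int_A\eta_z=2iP(z)=0$. Stokes' theorem on a cell above $\{q\leq|w|\leq1,\ \operatorname{Im}w\geq0\}$ now gives $\pm p'\pm zp'=0$, so $p'=0$. Thus $\eta_z$ has integral zero on every edge, and it is exact. Take its odd primitive for $u$.

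For (2), suppose that there is a nonzero such function. Applying suitable powers of the commuting operators $\Delta$ and $t^*-z$, we find a nonzero odd harmonic function $u$ with $t^*u=zu$. The quotient $\partial u/\varpi$ is holomorphic and $\iota$-invariant, so it is a holomorphic function $f(w)=\sum f_kw^k$ on $\bC^\times$. It satisfies $-wf(qw)=zf(w)$, that is,
\begin{equation}\label{rec}
zf_k=-q^{k-1}f_{k-1}\qquad(k\in\bZ).
\end{equation}
A solution of \eqref{rec} is determined by $f_0$, and $\theta(w/z)$ is a solution. Hence $\partial u=b\alpha_z$ for a constant $b$. Since $\sigma$ is antiholomorphic, $\bar\partial u=-\sigma^*\partial u$, and so $du=b\eta_z$. The integral of $\eta_z$ over the cycle $A-\iota A$ is $4iP(z)\neq0$. Thus $b=0$ and $u=0$, a contradiction.

For (3), suppose that $\alpha_z=df$. We may take $\iota^*f=-f$, and then $t^*f=zf$. The nonzero holomorphic function $f$ vanishes at the ramification points. So $df/f$ descends to a meromorphic form on $S$ which has poles, all with positive residues. This contradicts the residue theorem.

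Finally, the constant Laurent coefficient $f_0$ of $\theta(w/z)$ is independent of $z$, and it is nonzero by \eqref{rec}. For (4), put $\lambda(\xi)=(2\pi if_0)^{-1}\int y\,\xi^{1,0}$, where the integral is along a path lifting the circle $|w|=q^{1/2}$.
\end{proof}

We next locate zeros of $P$, and move them with $\tau$.

\begin{lem}\label{sign}
Let $\tau=(q,a)$ range over a compact subset of $\cP$. There is $k_0$ such that, whenever $k\geq k_0$ and $|\sin(ka-\pi/4)|\geq1/2$, the number $P(q^k;\tau)$ is nonzero and has the sign of $(-1)^k\sin(ka-\pi/4)$.
\end{lem}
\begin{proof}
From $\theta(q^{-k}w)=(-1)^kq^{-k(k+1)/2}w^k\theta(w)$, we obtain
\[P(q^k;\tau)=4(-1)^kq^{-k(k+1)/2}\int_0^a\frac{h(\varphi)\sin k\varphi}{\sqrt{a-\varphi}}\,d\varphi,\]
where $h(\varphi)=\sin(\varphi/2)g(\varphi)\sqrt{a-\varphi}/r(\varphi)$. The function $h$ is smooth on $[0,a]$, jointly with $\tau$, and $h(a)>0$. The function $(h(\varphi)-h(a))/\sqrt{a-\varphi}$ is continuous and has an integrable derivative. By integration by parts, it contributes $O(1/k)$ to the integral. The remaining term is a Fresnel integral:
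\[h(a)\int_0^a\frac{\sin k\varphi}{\sqrt{a-\varphi}}\,d\varphi=h(a)\sqrt{\frac\pi k}\,\sin\Bigl(ka-\frac\pi4\Bigr)+O\Bigl(\frac1k\Bigr).\]
Both error terms are uniform on compact subsets of $\cP$.
\end{proof}

\begin{prop}\label{zeros}
\begin{enumerate}
\item[(1)] For each $\tau$, the function $P(\cdot\,;\tau)$ is not identically zero, and it has positive zeros tending to $0$.
\item[(2)] For $0<\varepsilon<z$, let $\cU(z,\varepsilon)$ be the set of $\tau\in\cP$ such that $P(z;\tau)\neq0$, while $P(z';\tau)=0$ for some complex $z'$ with $|z'-z|<\varepsilon$. This set is open. For every nonempty open set $W\subset\cP$, there is $z_W>0$ such that $\cU(z,\varepsilon)$ meets $W$ whenever $0<\varepsilon<z<z_W$.
\end{enumerate}
\end{prop}
\begin{proof}
We have $(-1)^k\sin(ka-\pi/4)=\sin(k(a+\pi)-\pi/4)$. The rotation by $a+\pi$ has order at least three, possibly infinite. Its orbits therefore visit every closed arc of length $2\pi/3$ infinitely often. By Lemma \ref{sign}, $P(q^k;\tau)$ takes each sign infinitely often. This proves (1).

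Openness in (2) follows from Hurwitz's theorem. Choose a rectangle $[q',q'']\times[a',a'']\subset W$ with nonempty interior, and take $k_0\geq2\pi/(a''-a')$ for which Lemma \ref{sign} holds on it. The intervals $[(q')^k,(q'')^k]$ with $k\geq k_0$ cover some interval $(0,z_W)$. Given $z<z_W$, write $z=q^k$ with $q\in[q',q'']$ and $k\geq k_0$.

By Lemma \ref{sign}, the function $a\mapsto P(z;(q,a))$ takes both signs on $[a',a'']$. Hence it has a zero $a^*$ which is a limit of points $a$ where it does not vanish. By (1) and Hurwitz's theorem, $(q,a)\in\cU(z,\varepsilon)$ for all such $a$ close enough to $a^*$.
\end{proof}

The next lemma extracts one Floquet coefficient of a polyharmonic function. Since no growth condition is available, it is essential that the compact set is the same for all multipliers.

\begin{lem}\label{coef}
There is a compact set $B\subset Y$ with the following property. Let $u\neq0$ be a harmonic function with $t^*u=zu$, and let $m\geq1$. Then there are a smooth function $\psi$ supported in $B$ and an integer $N\geq1$ such that $\int_Yu\psi=1$ and
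\[\int_Y\bigl((t^*-z)^Nf\bigr)\psi=0\qquad\text{for all $f\in C^\infty(Y)$ with $\Delta^mf=0$.}\]
\end{lem}
\begin{proof}
The function $\rho=\log|w|/\log q$ is proper and satisfies $t^*\rho=\rho+1$. Put $B=\{0\leq\rho\leq1\}$. Choose a smooth function $\chi$ equal to $0$ for $\rho\leq0$ and to $1$ for $\rho\geq1$. Then $\kappa=t^*\chi-\chi$ has compact support, and its translates sum to $1$. Set
\[\langle f,v\rangle=\int_Yf\cdot\bigl(\Delta^m(\chi v)-\chi\Delta^mv\bigr).\]
The integrand is supported in $B$. If $\Delta^mf=0$, the change of variables by $t$ and Green's formula give
\begin{equation}\label{green}
\langle f,v\rangle=\langle t^*f,t^*v\rangle-\int_Y\kappa\,t^*(f\Delta^mv).
\end{equation}

Choose $\zeta\in C_c^\infty(Y)$ with $\int u\zeta=1$, and put $\zeta_s=\sum_{k\in\bZ}e^{ks}(t^k)^*\zeta$ for $s\in\bC$. Then $t^*\zeta_s=e^{-s}\zeta_s$. The operators $e^{s\rho}\Delta e^{-s\rho}$ descend to a holomorphic family of elliptic operators of index zero on $S$. The member with $s=\pi i$ is invertible, since a harmonic function with $t^*f=-f$ descends to a closed surface and hence vanishes. By the analytic Fredholm theorem, there is a meromorphic family $v_s\in C^\infty(Y)$ with
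\[\Delta^mv_s=\zeta_s,\qquad t^*v_s=e^{-s}v_s.\]
Formula \eqref{green} yields
\[\langle u,v_s\rangle=-\frac1{e^s/z-1}\int_Y\kappa u\zeta_s.\]
Let $e^{s_0}=z$. Since $u\zeta_{s_0}=\sum_k(t^k)^*(u\zeta)$, the last integral equals $1$ at $s_0$. Therefore $v=-\Res_{s=s_0}v_s$ satisfies $\langle u,v\rangle=1$. We also have $\Delta^mv=0$ and $((t^*)^{-1}-z)^Nv=0$, where $N$ is the order of the pole.

By \eqref{green}, the pairing is $t$-invariant on the kernel of $\Delta^m$. Hence $\langle(t^*-z)^Nf,v\rangle=0$ for every $f$ in this kernel. Take $\psi=\Delta^m(\chi v)$.
\end{proof}

\subsection{Proof of the theorem}
By Proposition \ref{zeros} (1), we can choose distinct zeros $z_1,z_2,\ldots\in(0,1/2)$ of $P_1=P(\cdot\,;\tau_1)$ tending to $0$. Let $u_j$ be the odd primitive of $\eta_{1,z_j}$ on $Y_1$. For $m\geq1$, let $\psi_{j,m}$ be the function attached to $u_j$ and $m$ by Lemma \ref{coef}. These data do not depend on $\tau_2$.

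\begin{prop}\label{bound}
Let $I$ be a set of positive integers. For each $j\in I$, suppose that $P_2(z_j)\neq0$, and let $z_j'\neq\pm1$ be a zero of $P_2$. Let $\beta$ be a smooth $1$-form on $Y_1\times Y_2$ satisfying the following conditions:
\begin{enumerate}
\item[(i)] It is odd in each variable, and $t_1^*\beta=t_2^*\beta$.
\item[(ii)] $\Delta_1^m\beta=\Delta_2^m\beta=0$.
\item[(iii)] There are constants $b_j,b_j'$ such that, with locally uniform convergence,
\[d\beta=\sum_{j\in I}\bigl(b_j\,\eta_{1,z_j}\wedge\eta_{2,z_j}-b_j'\,\eta_{1,z_j'}\wedge\eta_{2,z_j'}\bigr).\]
\end{enumerate}
Then $|b_j|\leq L\|\psi_{j,m}\|_{L^1}$ for all $j\in I$, with $L$ independent of $j$.
\end{prop}
\begin{proof}
For $x\in Y_1$, let $\beta_x$ be the restriction of $\beta$ to $\{x\}\times Y_2$. It is closed by (iii). Consider the closed odd $1$-form
\[\xi_j=\int_{Y_1}\psi_{j,m}(x)\beta_x\,dx\]
on $Y_2$. We will show that $\xi_j=b_j\eta_{2,z_j}$.

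We first compare periods. For a $1$-cycle $C$ of $Y_2$, put $f_C(x)=\int_C\beta_x$. The forms $\eta_{2,z_k'}$ are exact (Lemma \ref{exact} (1)). Integrating (iii) over $C$, we get
\[df_C=\sum_{k\in I}b_k\Bigl(\int_C\eta_{2,z_k}\Bigr)du_k.\]
The functions $f_C$ and $u_k$ are odd, so they vanish at a fixed ramification point. Integration from that point gives
\[f_C=\sum_{k\in I}b_k\Bigl(\int_C\eta_{2,z_k}\Bigr)u_k,\]
locally uniformly on $Y_1$. Since the $z_k$ are distinct, Lemma \ref{coef} with $f=u_k$ shows that $\int u_k\psi_{j,m}=\delta_{jk}$. Therefore
\[\int_C\xi_j=\int_{Y_1}f_C\psi_{j,m}=b_j\int_C\eta_{2,z_j}.\]
So $\xi_j-b_j\eta_{2,z_j}$ is exact.

Next, $\Delta^m\xi_j=0$ by (ii). By (i), we have $(t_2^*-z_j)^N\beta=(t_1^*-z_j)^N\beta$. Each coefficient of $\beta_x$, as a function of $x$, is killed by $\Delta^m$. Thus Lemma \ref{coef} gives $(t_2^*-z_j)^N\xi_j=0$ for some $N$. The odd primitive of $\xi_j-b_j\eta_{2,z_j}$ is then killed by $\Delta^m$ and by $(t_2^*-z_j)^N$. Since $P_2(z_j)\neq0$, it vanishes (Lemma \ref{exact} (2)). This proves $\xi_j=b_j\eta_{2,z_j}$.

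Finally, apply the functional $\lambda$ of Lemma \ref{exact} (4) on $Y_2$:
\[|b_j|=|\lambda(\xi_j)|\leq\|\psi_{j,m}\|_{L^1}\sup_{x\in B}|\lambda(\beta_x)|.\]
The supremum is finite, and it does not depend on $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
For $z\in\bC^\times$, the form
\[\omega_z=\eta_{1,z}\wedge\eta_{2,z}\wedge\alpha_{3,z}\wedge\cdots\wedge\alpha_{n,z}\]
descends to a closed $n$-form on $X$ killed by $J$. It is exact on $X$ if $z\neq\pm1$ is a zero of $P_1$ or of $P_2$. Indeed, we can replace the corresponding factor by its primitive from Lemma \ref{exact} (1), and every $t_i^*$ multiplies the resulting form by $z$. Note that
\begin{equation}\label{hol}
\omega_z=(1-\sigma_1^*)(1-\sigma_2^*)\bigl(\Theta_z\,\varpi_1\wedge\cdots\wedge\varpi_n\bigr),\qquad\Theta_z=\prod_{i=1}^n\theta_{q_i}(w_i/z).
\end{equation}

We first make some choices which do not depend on $\tau_2$. For $i\geq3$, the module $H_1(Y_i)$ is finitely generated over $\bC[t_i^{\pm1}]$. By Lemma \ref{exact} (3), each $\alpha_{i,z_j}$ has a nonzero period on one of finitely many generating cycles. After passing to a subsequence of $(z_j)$, we may therefore fix cycles $C_i$ in $Y_i$ such that
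\[p(z)=\prod_{i=3}^n\int_{C_i}\alpha_{i,z}\]
is nonzero at every $z_j$. If $n=2$, then $p=1$. Put
\[c_j=\frac j{|p(z_j)|}\max_{m\leq j}\|\psi_{j,m}\|_{L^1}.\]
By uniform continuity, there is $\varepsilon_j\in(0,z_j)$ such that
\begin{equation}\label{small}
c_j|\Theta_{z_j}-\Theta_{z'}|\leq2^{-j}
\end{equation}
whenever $|z'-z_j|<\varepsilon_j$, and $0\leq q_i\leq1-1/j$ and $1/j\leq|w_i|\leq j$ for all $i$.

By Proposition \ref{zeros} (2) and Baire's theorem,
\[\bigcap_{k\geq1}\bigcup_{j\geq k}\cU(z_j,\varepsilon_j)\]
is a dense $G_\delta$ subset of $\cP$. Let $\tau_2$ belong to it. Then the set $I$ of indices $j$ with $\tau_2\in\cU(z_j,\varepsilon_j)$ is infinite. For $j\in I$, we have $P_2(z_j)\neq0$, and we can choose a zero $z_j'$ of $P_2$ with $|z_j'-z_j|<\varepsilon_j$. In particular, $0<|z_j'|<1$.

For a bounded sequence $e=(e_j)\in\ell^\infty(I)$, define
\[\omega(e)=\sum_{j\in I}e_jc_j(\omega_{z_j}-\omega_{z_j'}).\]
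By \eqref{small}, the series $\sum e_jc_j(\Theta_{z_j}-\Theta_{z_j'})$ of holomorphic functions converges locally uniformly on $(\bC^\times)^n$. By \eqref{hol}, the series for $\omega(e)$ then converges in the $C^\infty$ topology. Its terms are exact on $X$ and killed by $J$. Hence $\omega(e)$ is closed and killed by $J$, and all its periods vanish. It is exact by de Rham's theorem.

Suppose that $\omega(e)=d\gamma$ with $\gamma\in\Omega_J^{n-1}(X)$. Choose $m$ with $\Delta_1^m\gamma=\Delta_2^m\gamma=0$. The involutions $\iota_i,\sigma_i$ commute with $d$, the Laplacians and the deck transformations. Since $\omega(e)$ is odd in each of the first two variables, we may assume by averaging that $\gamma$ is too. Integrate $\gamma$ over $C_3\times\cdots\times C_n$. Up to sign, the resulting $1$-form on $Y_1\times Y_2$ satisfies the conditions of Proposition \ref{bound} with
\[b_j=e_jc_jp(z_j),\qquad b_j'=e_jc_jp(z_j').\]
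For $j\in I$ with $j\geq m$, it follows that
\[j|e_j|\,\|\psi_{j,m}\|_{L^1}\leq|b_j|\leq L\|\psi_{j,m}\|_{L^1}.\]
Since $\psi_{j,m}\neq0$, we conclude that $e_j\to0$.

Thus the kernel of the linear map $\ell^\infty(I)\to H^n(\Omega_J^\bullet(X))$, $e\mapsto[\omega(e)]$, is contained in $c_0(I)$. Its image therefore surjects onto $\ell^\infty(I)/c_0(I)$, which has uncountable dimension.
\end{proof}

\begin{rem}
Theorem \ref{B} applies to the groups of Construction \ref{space}. For the parameters of Theorem \ref{thmC}, the map \eqref{HB} is therefore injective on cohomology while \eqref{HBJ} is not. In particular, $\omega(e)$ does not have moderate growth if $e\notin c_0(I)$. On the other hand, the alternating sum of the ranks of the $R$-modules $H_p(X)$ is the Euler characteristic $(-2)^n$ of $S_1\times\cdots\times S_n$. So $H^\bullet(X)$ is infinite dimensional, and \eqref{HB} is not surjective on cohomology. These groups thus violate the conjecture both with and without the growth condition.
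\end{rem}

\end{document}
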